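\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\D}{\mathrm D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sO}{\mathsf O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\sG}{\mathscr G}
\newcommand{\sF}{\mathscr F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Harmonic numbers and $L$-values of cusp forms]{Ramanujan-type series with higher-order\\ harmonic numbers and $L$-values of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Harmonic numbers, Epstein zeta functions, CM cusp forms, Mahler measures. \textit{MSC 2020}: 11B65, 11F67, 11R06, 33C20}

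\begin{abstract}
Sun and Zhou found modular parametrizations for series containing $\binom{2k}k^3$ and a harmonic number of order $2$ or $3$, and summed specially tuned combinations of them at four CM points. We extend the parametrizations to all orders and all four hypergeometric levels, and show that Eichler integrals cease to suffice at order $4$. For Ramanujan-type series of order $3$ we remove the tuning: each series is a linear form in $L$-values, at every CM point with a real rate of convergence at levels $2,3,4$, and for all $36$ rational series for $1/\pi$. For example,
\[
\sum_{k=0}^\infty\binom{2k}k^3\frac{(42k+5)\sH_k^{(3)}}{4096^k}=\frac{25872\sqrt7\,L(f_7,4)}{\pi^4}+\frac{928\zeta(3)}{\pi}-1024G,
\]
where $\sH_k^{(r)}=\sum_{0<n\le k}n^{-r}$, $f_7=\eta(z)^3\eta(7z)^3$, and $G$ is Catalan's constant. We deduce the Mahler measure formula
\[
\mathrm m\big((1+x_1)(1+x_2)(1+x_3)+x_4\big)=-6L'(f_7,-1)-\tfrac{48}7\zeta'(-2).
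\]
\end{abstract}
\maketitle

\section{Introduction}
Cohen and Guillera \cite{CG} tabulate $36$ rational hypergeometric series for $1/\pi$. Among them are
\begin{align}
\sum_{k=0}^\infty\binom{2k}k^3\frac{42k+5}{4096^k}&=\frac{16}\pi,\label{eq:R42}\\
\sum_{k=0}^\infty\frac{(4k)!}{k!^4}\frac{26390k+1103}{396^{4k}}&=\frac{9801}{2\sqrt2\,\pi},\\
\sum_{k=0}^\infty\frac{(6k)!}{(3k)!\,k!^3}\frac{545140134k+13591409}{(-640320)^{3k}}&=\frac{640320^{3/2}}{12\pi}.
\end{align}
The first two are Ramanujan's \cite{Ram}, and the third is due to the Chudnovskys \cite{Chud}. Write $L_d(s)=\sum_{n\ge1}\big(\frac dn\big)n^{-s}$, so that $G=L_{-4}(2)$. Sun found experimentally (see \cite{Sun,SZ}) companions of \eqref{eq:R42} such as
\begin{align}
\sum_{k=0}^\infty\binom{2k}k^3\left[\sH_{2k}^{(2)}-\frac{25}{92}\sH_k^{(2)}+\frac{735L_{-7}(2)-86\pi^2}{1104}\right]\frac1{4096^k}&=0,\label{eq:Sun2}\\
\sum_{k=0}^\infty\binom{2k}k^3\left[\sH_{2k}^{(3)}-\frac{43}{352}\sH_k^{(3)}\right]\frac{42k+5}{4096^k}&=\frac{555\zeta(3)}{77\pi}-\frac{32G}{11}.\label{eq:Sun3}
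\end{align}
Sun and Zhou proved both. Their main results \cite[Theorems 1.1 and 1.2]{SZ} express series with $\binom{2k}k^3$ and one harmonic number of order $2$ or $3$ through Epstein zeta functions and Eichler integrals. Closed forms follow at four CM (imaginary quadratic) points, for the one ratio in each order that lets the Eichler integrals be eliminated.

Related deformations at other levels were studied by Zhou \cite{Zhou}. Wei and Xu \cite{WX} and Au \cite{Au} summed further tuned combinations by hypergeometric methods. Cohen, Sun and Zhou \cite{CSZ} evaluated the derivatives of order at most three, with respect to a shift of $k$, of all $36$ series in terms of Dirichlet $L$-values. None of these works sums the series with $\sH_k^{(3)}$ alone.

We fix notation. For the levels $N=1,2,3,4$, put respectively $\nu=-\frac16,-\frac14,-\frac13,-\frac12$ and $C=1728,256,108,64$. With $(a)_x=\Gamma(a+x)/\Gamma(a)$, let
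\[
A(x)=\frac{(\frac12)_x(-\nu)_x(1+\nu)_x}{(1)_x^3},\qquad \kappa=\nu+\frac12,
\]
so that
\begin{equation}\label{eq:fact}
C^xA(x)=\frac{(6x)!}{(3x)!\,x!^3},\quad\frac{(4x)!}{x!^4},\quad\frac{(2x)!\,(3x)!}{x!^5},\quad\frac{(2x)!^3}{x!^6}.
\end{equation}
For $z$ in the upper half-plane $\mathfrak H$, write $y=\I z$, $q=e^{2\pi iz}$ and $\D=q\,d/dq$. Let $X=1728/j(z)$ if $N=1$, and otherwise
\[
X=4\alpha_N(1-\alpha_N),\qquad \alpha_N=\Big\{1+N^{-6/(N-1)}\big[\eta(z)/\eta(Nz)\big]^{24/(N-1)}\Big\}^{-1}.
\]
We work on
\[
\Omega_N=\big\{z\in\mathfrak H:|\RE z|\le\tfrac12,\ |z|>N^{-1/2}\big\},\qquad \mathfrak D_N=\{z\in\Omega_N:|X|\le1\}.
\]
On $\mathfrak D_N$, the function $X$ takes every value in the closed unit disc except $0$ and $1$. Set
\[
F=\sum_{k=0}^\infty A(k)X^k,\qquad U=F\sqrt{1-X},\qquad V=FU,\qquad B=\frac1F\left(\frac1{2\pi y}-\frac{\D F}F\right).
\]
For a sequence $h=(h_k)_{k\ge0}$, the series of interest are
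\[
\sQ[h]=\frac1F\sum_{k=0}^\infty A(k)h_kX^k,\qquad
\sR[h]=2\pi y\sum_{k=0}^\infty A(k)h_k\big(k\sqrt{1-X}+B\big)X^k.
\]
At a CM point, $X$ and $B$ are algebraic \cite[\S6]{Zag}, and the identity $\sR[1]=1$ is the corresponding series for $1/\pi$. Thus $\sR[h]$ is the factor by which that sum changes when $h_k$ is inserted.

For integers $r\ge1$, define
\[
(\mathsf I_rh)_k=\sum_{n=1}^k\frac{h_n}{n^r},\qquad(\mathsf J_rh)_k=\sum_{n=0}^{k-1}\frac{h_n}{(n+\frac12)^r}.
\]
Then $\mathsf I_r1=\sH^{(r)}$ and $\mathsf J_r1=\sO^{(r)}$, where $\sO_k^{(r)}=2^r\sH_{2k}^{(r)}-\sH_k^{(r)}$. Let $\mathcal H$ be the smallest vector space of sequences that contains $1$ and is stable under all $\mathsf I_r$ and $\mathsf J_r$. We write $\D^{-1}$ for the primitive vanishing at $i\infty$, and put $\vartheta\phi=U^{-1}\D\phi$ and $\vartheta^{-1}\phi=\D^{-1}(U\phi)$. The branch of $\sqrt X$ is the one asymptotic to $\sqrt C\,e^{\pi iz}$.

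Let $\mathbb K$ be the field generated over $\mathbb C$ by $z$, the quasimodular Eisenstein series $E_2$, and all holomorphic modular forms of integral weight on congruence subgroups. Let $\mathbb L$ be generated over $\mathbb K$ by all meromorphic functions on $\mathfrak H$ whose derivative lies in $\mathbb K$. Both fields are stable under $\D$, and $\mathbb L$ contains the Eichler integrals of all these modular forms.

\begin{theorem}\label{thm:all}
\textup{(a)} The space $\mathcal H$ contains every polynomial in the $\sH_k^{(r)}$ and $\sH_{2k}^{(r)}$, $r\ge1$. For every $N$ and $h\in\mathcal H$, the function $\sQ[h]$ continues holomorphically to $\Omega_N$, and
\begin{align}
\sQ[\mathsf I_rh]&=\D^{-3}\Big\{V\,\vartheta^{3-r}\big(F\sQ[h]-h_0\big)\Big\},\label{eq:I}\\
\sQ[\mathsf J_rh]&=\D^{-3}\Big\{V\sqrt X\,\big(\vartheta^{3-r}-\kappa^2\vartheta^{1-r}\big)\big(\sqrt X\,F\sQ[h]\big)\Big\}.\label{eq:J}
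\end{align}
On $\mathfrak D_N$ we have
\begin{equation}\label{eq:RQ}
\sR[h]=(1+2\pi y\D)\sQ[h].
\end{equation}
\textup{(b)} If $N=4$, $r\ge4$ and $(a,b)\in\mathbb C^2\smallsetminus\{(0,0)\}$, then $\sQ[a\sH^{(r)}+b\sO^{(r)}]\notin\mathbb L$.
\end{theorem}

\begin{remark}
Starting from $\sQ[1]=1$, part (a) gives iterated integrals for all these series. The case $N=4$, $h=1$, $r\in\{2,3\}$ is the subject of \cite[Theorems 1.1 and 1.2]{SZ}. By part (b), those theorems have no analog in terms of Eichler integrals for any higher order.
\end{remark}

In orders $2$ and $3$ we can go the other way and remove the Eichler integrals. For $s\in\{2,3\}$, put
\[
E(z,s)=\frac1{2\zeta(2s)}\sum_{(m,n)\ne(0,0)}\frac{y^s}{|mz+n|^{2s}},\qquad
\sG_s(z)=\frac{\zeta(2s)}{\pi^s}\left(s-1+y\frac\partial{\partial y}\right)E(z,s),
\]
\begin{equation}\label{eq:GN}
\sG_{s,N}(z)=\frac{\sG_s(z)+\sG_s(Nz)}{1+N^s}\quad(N\le3),\qquad
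\sG_{s,4}(z)=\frac{2^s\sG_s(2z)-\sG_s(z+\frac12)}{4^s-1}.
\end{equation}

\begin{theorem}\label{thm:Ep}
Let $z\in\mathfrak D_N$.

\noindent\textup{(a)} For $N\in\{1,2,3,4\}$,
\[
\RE\big(\sR[\sH^{(2)}]-\sQ[\sH^{(2)}]\big)=2\pi^2y^2-60\,\sG_{2,N}(z).
\]
\textup{(b)} For $N\in\{2,3,4\}$,
\[
\RE\sR[\sH^{(3)}]=504\,\sG_{3,N}(z)-\frac{120\zeta(3)}{N(N+1)}-\frac{8\pi^3y\,[E(Nz,2)-E(z,2)]}{3(N^2-1)}.
\]
\textup{(c)} For $N=4$,
\begin{align*}
\RE\big(\sR[\sO^{(2)}]-\sQ[\sO^{(2)}]\big)&=16\,\sG_2(z+\tfrac12)-4\,\sG_2(2z),\\
\RE\sR[\sO^{(3)}]&=64\,\sG_3(z+\tfrac12)-8\,\sG_3(2z).
\end{align*}
When $X$ is real, all these series are real and $\RE$ may be omitted.
\end{theorem}

The right-hand sides can be evaluated at every CM point. Let $w\in\mathfrak H$ satisfy $aw^2+bw+c=0$ with coprime integers $a>0$, $b$, $c$, and let $\Delta=b^2-4ac$. The theta series
\[
\Theta_w=\frac12\sum_{m,n\in\mathbb Z}q^{a|mw+n|^2},\qquad
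\Theta^*_w=\frac a2\sum_{m,n\in\mathbb Z}\RE\big[(mw+n)^2\big]\,q^{a|mw+n|^2}
\]
have rational coefficients and level $|\Delta|$. The first has weight $1$, and the second is a CM cusp form of weight $3$ (see \cite[\S3.2]{Zag}).

\begin{theorem}\label{thm:CM}
\textup{(a)} At every CM point, the right-hand sides in Theorem \ref{thm:Ep} reduce to $L$-values through
\[
E(w,s)=\frac{|\Delta|^{s/2}L(\Theta_w,s)}{2^s\zeta(2s)},\qquad
\sG_s(w)=\frac{|\Delta|^{s/2}}{(2\pi)^s}\Big[(s-1)L(\Theta_w,s)+sL(\Theta_w^*,s+1)\Big].
\]
\textup{(b)} For each of the $36$ rational series for $1/\pi$, including the eleven of level $1$,
\[
\sR[\sH^{(3)}]=\frac{\sqrt{|\Delta_0|}}{\pi^3}L(f,4)+\rho\,\zeta(3)-\pi a_3|d|^{3/2}L_d(2).
\]
Here $\Delta_0$ is the discriminant of $\mathbb Q(z)$, $f$ is an explicit rational combination of at most two forms $\Theta_w^*$, and $\rho$ is an explicit rational number. The constants $a_3\in\mathbb Q$ and $d<0$ are the entries $a_3$ and $D$ of \cite[Table 1]{CSZ}. Seven cases are listed in Table \ref{tab:1}.
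\end{theorem}

In the table we abbreviate $\ell_n=L(f_n,4)/\pi^3$, where
\begin{gather*}
f_7=\Theta^*_{(1+\sqrt7i)/2},\qquad f_8=\Theta^*_{\sqrt2i},\qquad f_{12}=\Theta^*_{\sqrt3i},\qquad f_{16}=\Theta^*_{2i},\\
f_{24}=\Theta^*_{\sqrt6i}+\Theta^*_{\sqrt6i/3},\qquad f_{232}=\Theta^*_{\sqrt{58}i}+\Theta^*_{\sqrt{58}i/2},\qquad f_{163}=\Theta^*_{(1+\sqrt{163}i)/2}.
\end{gather*}

\begin{table}[ht]
\caption{Special cases of Theorem \ref{thm:CM}(b)}\label{tab:1}
\footnotesize\renewcommand{\arraystretch}{1.8}
$\begin{array}{c|c|c|l}\hline\hline
N&z&\text{factor of }C^kA(k)&\sR[\sH^{(3)}]\\\hline
4&\frac12+\frac i{\sqrt2}&\frac{4k+1}{(-64)^k}&432\sqrt2\,\ell_8+\frac92\zeta(3)-8\pi G\\
4&\frac{\sqrt3i}2&\frac{6k+1}{256^k}&576\sqrt3\,\ell_{12}+\frac{38}3\zeta(3)-16\pi G\\
4&\frac12+i&\frac{6k+1}{(-512)^k}&1536\,\ell_{16}+22\zeta(3)-16\sqrt2\,\pi L_{-8}(2)\\
4&\frac{\sqrt7i}2&\frac{42k+5}{4096^k}&1617\sqrt7\,\ell_7+58\zeta(3)-64\pi G\\\hline
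3&\frac{\sqrt6i}3&\frac{6k+1}{216^k}&324\sqrt6\,\ell_{24}+\frac{29}4\zeta(3)-\frac{15\sqrt3}2\pi L_{-3}(2)\\
2&\frac{\sqrt{58}i}2&\frac{26390k+1103}{396^{4k}}&9744\sqrt{58}\,\ell_{232}+\frac{43485}{29}\zeta(3)-960\sqrt2\,\pi L_{-8}(2)\\
1&\frac{1+\sqrt{163}i}2&\frac{545140134k+13591409}{(-640320)^{3k}}&30807\sqrt{163}\,\ell_{163}+\frac{1156654}{163}\zeta(3)-\frac{20010\sqrt{10005}}{289}\pi L_{-40020}(2)\\\hline\hline
\end{array}$
\end{table}

\begin{remark}
The cusp forms account for Sun's ratios. At $z=\frac{\sqrt7i}2$ we shall also obtain
\begin{equation}\label{eq:O7}
\sR[\sO^{(3)}]=\frac{16}7\zeta(3)-\frac{147\sqrt7}4\,\ell_7.
\end{equation}
So $\ell_7$ cancels precisely for the multiples of $44\sO_k^{(3)}+\sH_k^{(3)}=352\sH_{2k}^{(3)}-43\sH_k^{(3)}$, and what remains is \eqref{eq:Sun3}.
\end{remark}

Our last theorem gives a new identity of the type \eqref{eq:Sun2}, and an application of the untuned evaluations. Let $\mathrm m(P)$ be the mean of $\log|P|$ over the unit torus.

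\begin{theorem}\label{thm:7}
\textup{(a)} For $\delta=\pm\sqrt7i$,
\begin{multline*}
\sum_{k=0}^\infty\binom{2k}k^3\bigg[\sH_{2k}^{(2)}-\frac{175-15\delta}{368}\sH_k^{(2)}\\
+\frac{105(35-3\delta)L_{-7}(2)-(433-45\delta)\pi^2}{2208}\bigg]\left(\frac{47-45\delta}{8192}\right)^k=0.
\end{multline*}
\textup{(b)} We have
\begin{equation}\label{eq:S}
S:=\sum_{k=0}^\infty\frac{\binom{2k}k^3}{(2k+1)^24096^k}=\frac{147\sqrt7\,L(f_7,4)}{2\pi^4}-\frac{12\zeta(3)}{7\pi}
\end{equation}
and
\begin{equation}\label{eq:m}
\mathrm m\big((1+x_1)(1+x_2)(1+x_3)+x_4\big)=-6L'(f_7,-1)-\frac{48}7\zeta'(-2).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:m} was found numerically, to our knowledge by Brunault. Assuming conjectures of Goncharov and Beilinson, Trieu \cite{Trieu} proved a formula of this shape with unspecified rational coefficients. We know of no earlier unconditional proof.
\end{remark}

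We prove Theorem \ref{thm:all} in \S\ref{sec:2}, Theorems \ref{thm:Ep} and \ref{thm:CM} in \S\ref{sec:3}, and Theorem \ref{thm:7} in \S\ref{sec:4}. In \S\ref{sec:5} we list what remains open.

\section{Infinite series involving harmonic numbers of arbitrary order}\label{sec:2}
In \S\ref{ss:21} we solve the inhomogeneous differential equation satisfied by our series. In \S\ref{ss:22} we show that the resulting iterated integrals do not reduce to single ones.

\subsection{Modular parametrizations by iterated integrals}\label{ss:21}
We use the following classical facts from Ramanujan's theories of elliptic functions (see \cite[Part V, Chapter 33]{Berndt}, \cite{Cooper} and \cite[\S2.1]{CSZ}).

The map $q\mapsto X=Cq+O(q^2)$ is a conformal bijection from $\{e^{2\pi iz}:z\in\Omega_N\}\cup\{0\}$ onto $\mathbb C\smallsetminus[1,\infty)$. The function $F$ continues to this domain without zeros. We have $F^2=E_4$ if $N=1$, and $F=[NE_2(Nz)-E_2(z)]/(N-1)$ otherwise. Moreover $\D X=XU$, so that $\vartheta=X\,d/dX$. Finally, $F$, $zF$ and $z^2F$ are annihilated by
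\[
\mathscr L=\vartheta^3-X\big(\vartheta+\tfrac12\big)\big[(\vartheta+\tfrac12)^2-\kappa^2\big].
\]

The third-order operators $W\mapsto\mathscr L(FW)$ and $\D^3$ therefore have the same kernel. The leading term of the first is $(1-X)FU^{-3}\D^3=V^{-1}\D^3$. Hence
\begin{equation}\label{eq:Bol}
\D^3W=V\,\mathscr L(FW).
\end{equation}
This identity is well known; see \cite[(2.11)]{CSZ}. Iterating such an identity is a standard technique for Feynman integrals \cite{BDM}.

\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
Let $h_k=p_kp'_k$, where $p$ is a monomial in the $\sH^{(r)}$ and $p'$ is a monomial in the $\sO^{(r)}$. Then
\[
h_k-h_{k-1}=(p_k-p_{k-1})p'_k+p_{k-1}(p'_k-p'_{k-1}).
\]
Substitute $\sH^{(r)}_{k-1}=\sH^{(r)}_k-k^{-r}$ in the first term and $\sO^{(r)}_k=\sO^{(r)}_{k-1}+(k-\frac12)^{-r}$ in the second. This writes $h-h_0$ as a combination of sequences $\mathsf I_r\tilde h$ and $\mathsf J_r\tilde h$, with $\tilde h$ a monomial of lower degree. By induction $h\in\mathcal H$.

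For any sequence $h$, the recurrence $k^3A(k)=(k-\frac12)[(k-\frac12)^2-\kappa^2]A(k-1)$ gives
\[
\mathscr L\sum_{k\ge0}A(k)h_kX^k=\sum_{k\ge1}k^3A(k)(h_k-h_{k-1})X^k.
\]
With $\mathsf I_rh$ or $\mathsf J_rh$ in place of $h$, the right-hand side becomes, respectively,
\[
\sum_{k\ge1}k^{3-r}A(k)h_kX^k,\qquad
\sqrt X\sum_{k\ge0}\Big[(k+\tfrac12)^{3-r}-\kappa^2(k+\tfrac12)^{1-r}\Big]A(k)h_kX^{k+1/2}.
\]
Both $\sQ[\mathsf I_rh]$ and $\sQ[\mathsf J_rh]$ are $O(q)$. So \eqref{eq:Bol} yields \eqref{eq:I} and \eqref{eq:J} for $|X|<1$. By induction, these formulae provide the continuation to $\Omega_N$.

For $W=\sQ[h]$ and $|X|<1$, the series in $\sR[h]$ equals
\[
\sqrt{1-X}\,\vartheta(FW)+BFW=F^{-1}\D(FW)+BFW=\D W+\frac W{2\pi y},
\]
which is \eqref{eq:RQ}. It remains to treat $|X|=1$, $X\ne1$. We have $A(k)=O(k^{-3/2})$, and each $h\in\mathcal H$ satisfies $h_k=O(\log^ck)$ and $h_k-h_{k-1}=O(k^{-1}\log^ck)$ for some $c$. Thus $\sQ[h]$ converges absolutely. The sequence $kA(k)h_k$ tends to $0$ and has bounded variation, so $\sR[h]$ converges too. By Abel's theorem, both sums agree with the analytic continuations.
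\end{proof}

\subsection{The obstruction beyond order three}\label{ss:22}
In this subsection $N=4$. In terms of Jacobi's theta constants, $F=\theta_3^4$, $U=\theta_4^4-\theta_2^4$ and $\sqrt XF=2\theta_2^2\theta_4^2$. These are holomorphic modular forms of weight $2$, and $V$ and $\widetilde V=\sqrt XV$ are holomorphic of weight $4$. By Theorem \ref{thm:all}(a), the functions in Theorem \ref{thm:all}(b) are therefore holomorphic on $\mathfrak H$.

\begin{lemma}\label{lm:ES}
Let $\phi\ne0$ be a holomorphic modular form of weight $4$ on a congruence subgroup. If $\lambda U+p\phi\in\D\mathbb K$, with $\lambda\in\mathbb C$ and $p\in\mathbb C[z]$ of degree at most $2$, then $\lambda=0$ and $p=0$.
\end{lemma}
\begin{proof}
Choose a congruence subgroup $\Gamma$ for which $U$, $\phi$ and all forms occurring in the given primitive are modular. Let $\mathbb K_\Gamma$ be generated by $z$, $E_2$ and the forms on $\Gamma$. Composition with $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ acts on the generators by
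\[
z\mapsto\gamma z,\qquad E_2\mapsto(cz+d)^2E_2+\frac{6c(cz+d)}{\pi i},\qquad g\mapsto(cz+d)^kg\quad(g\text{ of weight }k).
\]
Since $\Gamma$ is Zariski dense in $\mathrm{SL}_2(\mathbb C)$, these substitutions preserve all algebraic relations among the generators for every $\gamma\in\mathrm{SL}_2(\mathbb C)$. They define an action $Y\mapsto Y^\gamma$ of $\mathrm{SL}_2(\mathbb C)$ on $\mathbb K_\Gamma$, and by density again $\D(Y^\gamma)=(cz+d)^{-2}(\D Y)^\gamma$.

Under $\psi\mapsto(cz+d)^{-2}\psi^\gamma$, the space $M=\mathbb CU\oplus\mathbb C[z]_{\le2}\,\phi$ is the sum of irreducible modules of dimensions $1$ and $3$. Hence $\{Y\in\mathbb K_\Gamma:\D Y\in M\}$ is a finite-dimensional algebraic representation of $\mathrm{SL}_2(\mathbb C)$. By complete reducibility, the constants have an invariant complement in it, which $\D$ maps isomorphically onto a submodule of $M$.

If this submodule were nonzero, then $\mathbb CU$ or $\mathbb C[z]_{\le2}\,\phi$ would have a $\Gamma$-equivariant choice of primitives. The period cocycle of $U$ or of $\phi$ would then be a coboundary. This contradicts the injectivity of the Eichler--Shimura map $M_k(\Gamma)\to H^1(\Gamma,\mathbb C[z]_{\le k-2})$ for $k\ge2$ \cite[Chapter 6]{Hida}.
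\end{proof}

\begin{lemma}\label{lm:Os}
Let $u_1,u_2\in\mathbb L$ have derivatives in $\mathbb K$ that are linearly independent modulo $\D\mathbb K$. Then $u_1\D u_2\notin\D\mathbb L$.
\end{lemma}
\begin{proof}
Suppose $\D Y=u_1\D u_2$ with $Y\in\mathbb L$. Then $Y\in\mathbb K(u_1,\dots,u_n)$, where the $\D u_i\in\mathbb K$ are linearly independent modulo $\D\mathbb K$. By Ostrowski's theorem \cite{Ost}, such primitives are algebraically independent over $\mathbb K$. The derivations $\partial_i=\partial/\partial u_i$ commute with $\D$, so $\D\partial_1Y=\D u_2$ and $\D\partial_2Y=0$. Thus $\partial_1Y-u_2$ and $\partial_2Y$ are constants. This gives $1=\partial_2\partial_1Y=\partial_1\partial_2Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(b)]
Put
\[
v=\vartheta^{-1}(F-1)=\D^{-1}(V-U),\qquad \tilde v=\vartheta^{-1}(\sqrt XF)=\D^{-1}\widetilde V.
\]
By Lemmas \ref{lm:ES} and \ref{lm:Os}, none of $vV$, $\tilde vz\widetilde V$, $vU$, $\tilde vU$ lies in $\D\mathbb L$. Suppose that $W=\sQ[a\sH^{(r)}+b\sO^{(r)}]\in\mathbb L$.

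If $r=4$, then $\D^3W=avV+b\tilde v\widetilde V$. So $avV=\D(\D^2W-\frac b2\tilde v^2)$, which forces $a=0$. Then $b\tilde vz\widetilde V=\D\big(z\D^2W-\frac1{2\pi i}\D W\big)$ forces $b=0$.

If $r\ge5$, put $n=r-3$, $P=\vartheta^{-n}(F-1)$ and $\widetilde P=\vartheta^{-n}(\sqrt XF)$. Then $aP+b\sqrt X\widetilde P=V^{-1}\D^3W\in\mathbb L$. Modulo $\mathbb L$, the first summand is annihilated by $\vartheta^n$ and the second by $(\vartheta-\frac12)^n$. These polynomials in $\vartheta$ are coprime, so $aP$ and $b\widetilde P$ both lie in $\mathbb L$. Applying $\D\vartheta^{n-2}$ gives $avU,\ b\tilde vU\in\D\mathbb L$. Hence $a=b=0$.
\end{proof}

\section{Infinite series involving harmonic numbers of orders two and three}\label{sec:3}
In \S\ref{ss:31} we match the operator $1+2\pi y\D$ with a derivative of the Epstein zeta function. In \S\ref{ss:32} we specialize to CM points.

\subsection{Derivatives of Epstein zeta functions}\label{ss:31}
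Recall that $E_4=1+240\sum\sigma_3(n)q^n$ and $E_6=1-504\sum\sigma_5(n)q^n$. Formula \eqref{eq:a} below is the kind of lattice sum used by Rodriguez Villegas \cite{RV} and Bertin \cite{Bertin}, and \eqref{eq:b} underlies \cite{GR,CSZ}. The formula that removes the tuning is \eqref{eq:c}.

\begin{lemma}\label{lm:Ep}
Let $w=\mu z+\xi$ with $\mu>0$ and $\xi\in\mathbb R$, and let $\D$ act on $z$. Then
\begin{align}
\RE\,2\pi y\,\D^{-1}[E_4(w)-1]&=4\pi^2y^2-\frac{120}{\mu^2}\sG_2(w),\label{eq:a}\\
\RE\,(1+2\pi y\D)\D^{-3}[E_4(w)-1]&=\frac{8\pi^3y}{3\mu^2}E(w,2)-\frac{120\zeta(3)}{\mu^3}-\frac{8\pi^3y^3}3,\label{eq:b}\\
\RE\,(1+2\pi y\D)\D^{-3}[E_6(w)-1]&=\frac{504}{\mu^3}\sG_3(w)-\frac{8\pi^3y^3}3.\label{eq:c}
\end{align}
\end{lemma}
\begin{proof}
By a change of variable we may assume $w=z$. With $u=2\pi ny$, the classical Fourier expansions read
\begin{align}
\zeta(4)E(z,2)&=\zeta(4)y^2+\frac{\pi\zeta(3)}{2y}+2\pi^2\RE\sum_{n\ge1}\frac{\sigma_3(n)}{n^2}\Big(1+\frac1u\Big)q^n,\label{eq:E2}\\
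\zeta(6)E(z,3)&=\zeta(6)y^3+\frac{3\pi\zeta(5)}{8y^2}+\pi^3\RE\sum_{n\ge1}\frac{\sigma_5(n)}{n^3}\Big(1+\frac3u+\frac3{u^2}\Big)q^n.\notag
\end{align}
The first is equivalent to \eqref{eq:b}. We have $|q^n|=e^{-u}$, $y\partial_y=u\partial_u$, and
\[
(1+u\partial_u)\Big[\Big(1+\frac1u\Big)e^{-u}\Big]=-ue^{-u},\qquad
(2+u\partial_u)\Big[\Big(1+\frac3u+\frac3{u^2}\Big)e^{-u}\Big]=-(1+u)e^{-u}.
\]
Therefore
\[
\sG_2(z)=\frac{\pi^2y^2}{30}-2\RE\sum_{n\ge1}\frac{\sigma_3(n)}{n^2}\,uq^n,\qquad
\sG_3(z)=\frac{\pi^3y^3}{189}-\RE\sum_{n\ge1}\frac{\sigma_5(n)}{n^3}(1+u)q^n.
\]
These are \eqref{eq:a} and \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ep}]
Since $V\vartheta=F\D$, Theorem \ref{thm:all}(a) gives
\begin{align}
\sQ[\sH^{(2)}]&=\tfrac12\D^{-2}(F^2-1),&\sQ[\sH^{(3)}]&=\D^{-3}(FV-1)-\D^{-3}(V-1),\label{eq:QH}\\
\sQ[\sO^{(2)}]&=\tfrac12\D^{-2}(XF^2),&\sQ[\sO^{(3)}]&=\D^{-3}(XFV)\qquad(N=4).\label{eq:QO}
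\end{align}
Write $\phi_2=F^2$ and $\phi_3=FV$. For $s\in\{2,3\}$,
\begin{equation}\label{eq:phi}
\phi_s=\frac{E_{2s}(z)+N^sE_{2s}(Nz)}{1+N^s}\quad(N\le3),\qquad
\phi_s=\frac{4^sE_{2s}(2z)-E_{2s}(z+\frac12)}{4^s-1}\quad(N=4).
\end{equation}
For $N\ge2$ we also have $V=[N^2E_4(Nz)-E_4(z)]/(N^2-1)$, and for $N=4$,
\begin{equation}\label{eq:Xphi}
X\phi_2=\tfrac4{15}\big[E_4(2z)-E_4(z+\tfrac12)\big],\qquad X\phi_3=\tfrac8{63}\big[E_6(z+\tfrac12)-E_6(2z)\big].
\end{equation}
These identities are classical. For $N=1$ they follow from $1-1728/j=E_6^2/E_4^3$. For $N\ge2$ they equate holomorphic forms of weight at most $6$ on $\Gamma_0(N)$, so a comparison of coefficients through $q^3$ proves them.

Now apply \eqref{eq:RQ}. Part (a) follows from \eqref{eq:QH}, \eqref{eq:phi} and \eqref{eq:a}. Likewise \eqref{eq:c} gives, for every $N$,
\begin{equation}\label{eq:H3gen}
\RE\sR[\sH^{(3)}]=504\,\sG_{3,N}(z)-\frac{8\pi^3y^3}3-\RE\,(1+2\pi y\D)\D^{-3}(V-1).
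\end{equation}
For $N\ge2$, evaluating the last term by \eqref{eq:b} yields part (b). Part (c) follows from \eqref{eq:QO}, \eqref{eq:Xphi}, \eqref{eq:a} and \eqref{eq:c}. Finally, if $X$ is real then so are $q$, $F$ and $B$.
\end{proof}

\subsection{Special values at CM points}\label{ss:32}
At level $1$, the function $V=E_6/\sqrt{E_4}$ is not an Eisenstein series. We handle its contribution through the shifted series
\[
\sF(x)=2\pi y\sum_{k=0}^\infty A(k+x)\big[(k+x)\sqrt{1-X}+B\big]X^k|X|^x.
\]

\begin{lemma}[cf.\ {\cite[\S2.1]{CSZ}}]\label{lm:F}
Let $z\in\mathfrak D_N$ with $X$ real. Parametrize the vertical ray above $z$ by $t=\log|q|\le t_0=-2\pi y$. For $x>0$,
\begin{equation}\label{eq:Fint}
\sF(x)=\frac{x^3A(x)}2\int_{-\infty}^{t_0}(t^2-t_0^2)\,V|X|^x\,dt.
\end{equation}
If $\sF_3$ is the coefficient of $x^3$ in $\sF(x)$, and $\beta_N=62,20,10,6$ for $N=1,2,3,4$, then
\begin{equation}\label{eq:H3F}
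\sR[\sH^{(3)}]=504\,\sG_{3,N}(z)-\beta_N\zeta(3)-\sF_3.
\end{equation}
\end{lemma}
\begin{proof}
On the ray, $\D=d/dt$. The series $\Phi=\sum_kA(k+x)X^k|X|^x$ satisfies $\mathscr L\Phi=x^3A(x)|X|^x$ and decays exponentially as $t\to-\infty$. So \eqref{eq:Bol} gives $\Phi/F=x^3A(x)\D^{-3}(V|X|^x)$. As in the proof of \eqref{eq:RQ}, we have $\sF(x)=(1-t_0\D)(\Phi/F)$ at $t_0$. For any exponentially decaying $\phi$,
\[
\big[(1-t_0\D)\D^{-3}\phi\big](t_0)=\int_{-\infty}^{t_0}\Big[\frac{(t_0-t)^2}2-t_0(t_0-t)\Big]\phi\,dt=\frac12\int_{-\infty}^{t_0}(t^2-t_0^2)\phi\,dt.
\]
This proves \eqref{eq:Fint}.

As $x\to0^+$, we have $V|X|^x=C^xe^{xt}[1+(V-1)+O(xe^t)]$ uniformly on the ray. Hence
\[
\sF(x)=C^xA(x)\Big[(1-xt_0)e^{xt_0}+x^3(1+2\pi y\D)\D^{-3}(V-1)+O(x^4)\Big].
\]
By \eqref{eq:fact} and the Taylor series of $\log\Gamma(1+x)$, the factor $C^xA(x)$ has constant term $1$, no linear term, and cubic coefficient $-\beta_N\zeta(3)$. Thus
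\[
\sF_3=\frac{8\pi^3y^3}3-\beta_N\zeta(3)+(1+2\pi y\D)\D^{-3}(V-1).
\]
Together with \eqref{eq:H3gen}, this gives \eqref{eq:H3F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
(a) For $\lambda=mz+n$ we have $\RE\lambda^2=|\lambda|^2-2m^2y^2$, and so
\[
y\frac\partial{\partial y}\frac{y^s}{|\lambda|^{2s}}=\frac{s\,y^s\RE\lambda^2}{|\lambda|^{2s+2}}.
\]
Sum over $(m,n)\neq(0,0)$ at $z=w$, and use $a\I w=\frac12\sqrt{|\Delta|}$.

(b) Each of the $36$ series is a multiple of $\sR[1]$ at a CM point $z\in\mathfrak D_N$ with $X\in\mathbb Q$ \cite[Tables 2--5]{CSZ}. In our normalization, the main result of Cohen, Sun and Zhou \cite[(1.1) and Table 1]{CSZ} states that
\[
\sF_3=\pi a_3|d|^{3/2}L_d(2).
\]
By \eqref{eq:H3F} and part (a), it remains to show that the weight-one terms of $\sG_{3,N}(z)$ add up to a rational multiple of $\zeta(3)$.

For $N\le3$, the symmetric functions of $j(z)$ and $j(Nz)$ lie in $\mathbb Q(X)$. For $N=4$, both $j(2z)$ and $j(z+\frac12)$ do. So either each point in \eqref{eq:GN} has class number one, or $N\in\{2,3\}$ and $z,Nz$ represent the two classes of an order of class number two. The sum of $L(\Theta_w,s)$ over the classes of an order is $\zeta(s)L_{\Delta_0}(s)$ times a Dirichlet polynomial with rational coefficients. The assertion now follows from
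\[
L_{\Delta_0}(3)=-2\pi^3|\Delta_0|^{-5/2}L_{\Delta_0}(-2),\qquad L_{\Delta_0}(-2)\in\mathbb Q.
\]

For the first four rows of Table \ref{tab:1}, and for \eqref{eq:O7}, the required values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
z&\sG_3(z+\frac12)&\sG_3(2z)\\\hline
\frac12+\frac i{\sqrt2}&\frac3{16}\zeta(3)-6\sqrt2\,\ell_8&\frac3{16}\zeta(3)+6\sqrt2\,\ell_8\\
\frac{\sqrt3i}2&\frac19\zeta(3)&\frac{11}{36}\zeta(3)+9\sqrt3\,\ell_{12}\\
\frac12+i&\frac18\zeta(3)&\frac{29}{64}\zeta(3)+24\,\ell_{16}\\
\frac{\sqrt7i}2&\frac8{49}\zeta(3)+\frac{21\sqrt7}8\ell_7&\frac{50}{49}\zeta(3)+\frac{819\sqrt7}{32}\ell_7
\end{array}
\]
The $\zeta(3)$ terms are $2\zeta(6)E(w,3)/\pi^3$, with $E(w,3)$ taken from \cite[Table 2]{SZ}. For the cusp terms, $\Theta^*_w$ vanishes at $w=i$ and $w=\frac{1+\sqrt3i}2$ because of the extra units, and $\Theta^*_{i/\sqrt2}=-f_8$. The ring $\mathbb Z[\sqrt7i]$ consists of the integers of $\mathbb Q(\sqrt7i)$ that are prime to $2$ or divisible by $2$. Since $f_7=q-3q^2+\cdots$, this gives
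\[
L(\Theta^*_{\sqrt7i},s)=\big[(1+3\cdot2^{-s}+4^{1-s})+4^{1-s}\big]L(f_7,s).
\]

In the last three rows, the points represent all classes of the fundamental discriminants $\Delta=-24,-232,-163$. The sum of $\sG_3$ over these representatives is
\[
-\frac{L_\Delta(-2)}{2|\Delta|}\zeta(3)+\frac38|\Delta|^{3/2}\ell_{|\Delta|},\qquad\text{with }L_\Delta(-2)=-46,\ -12590,\ -4630.
\]
The pairs $(d,a_3)$ for the seven rows are $(-4,1)$, $(-4,2)$, $(-8,1)$, $(-4,8)$, $(-3,\frac52)$, $(-8,60)$ and $(-40020,\frac1{1156})$. Substitution in \eqref{eq:H3F} gives Table \ref{tab:1}, and Theorem \ref{thm:Ep}(c) gives \eqref{eq:O7}.
\end{proof}

\section{Infinite series attached to $\mathbb Q(\sqrt{-7})$}\label{sec:4}
Throughout this section $N=4$. In \S\ref{ss:41} we treat a CM point with $|X|=1$. In \S\ref{ss:42} we return to $X=\frac1{64}$.

\subsection{A complex identity of Sun's type}\label{ss:41}
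Put $P_j(w)=\sum_{n\ge1}\sigma_3(n)n^{-j}e^{2\pi inw}$ and $P_*=P_3+\frac12\zeta(3)$. By \eqref{eq:QH}--\eqref{eq:Xphi},
\begin{equation}\label{eq:P}
\sQ[\sH^{(2)}]=32P_2(2z)-8P_2(z+\tfrac12),\qquad\sQ[\sO^{(2)}]=8P_2(2z)-32P_2(z+\tfrac12).
\end{equation}
Equivalent Lambert series appear in \cite[\S2.2]{SZ}. As in that paper, we use Ramanujan's formula \cite[Part II, p.~276]{Berndt}
\begin{equation}\label{eq:Ram}
P_*(w)-w^2P_*(-1/w)=\frac{\pi^3i}{180}\Big(w^3-5w+\frac1w\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:7}(a)]
By complex conjugation we may take $\delta=\sqrt7i$. Let $\omega=\frac{\delta-1}2$ and $z=\frac\omega2$. Then $z+\frac12=-1/\omega$, and
\[
X=-64\,\frac{\eta(2z)^{24}}{\eta(z+\frac12)^{24}}=-\frac{64}{\omega^{12}}=\frac{47-45\delta}{128},
\]
so $z\in\mathfrak D_4$. Dividing \eqref{eq:Ram} by $w^2$ and differentiating, we get
\[
P_2(-1/\omega)=P_2(\omega)-\frac{P_*(\omega)}{\pi i\omega}-\frac{\pi^2}{360}\Big(\omega^2+5-\frac3{\omega^2}\Big).
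\]
The number $e^{2\pi i\omega}$ is real, and $\zeta(4)E(\omega,2)=\frac74\zeta(2)L_{-7}(2)$. So \eqref{eq:E2} gives
\[
P_2(\omega)+\frac{P_*(\omega)}{\pi\sqrt7}=\frac{7L_{-7}(2)}{48}-\frac{7\pi^2}{720}.
\]
Eliminating $P_*(\omega)$, we obtain
\[
P_2(-1/\omega)+\frac{3-\delta}4P_2(\omega)=\frac{7(7-\delta)L_{-7}(2)}{192}-\frac{(43-7\delta)\pi^2}{1440}.
\]
By \eqref{eq:P}, the left-hand side equals $\frac1{120}\sQ[h]$ with $h_k=(\delta-19)\sH^{(2)}_{2k}+\frac54(7-\delta)\sH_k^{(2)}$. Multiplying by $120/(\delta-19)$ completes the proof.
\end{proof}

\subsection{A Mahler measure in four variables}\label{ss:42}
We quote two hypergeometric identities. The first is due to Wei and Xu \cite{WX} (see also \cite[\S1]{SZ} and \cite[\S1.3]{Au}):
\begin{equation}\label{eq:WX}
\sum_{k=0}^\infty\frac{\binom{2k}k^3}{4096^k}\left\{(42k+5)\big[17\sH_{2k}^{(3)}-2\sH_k^{(3)}\big]-\frac{27}{(2k+1)^2}\right\}=\frac{240\zeta(3)}\pi-128G.
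\end{equation}
The second, valid for $x>0$, is Guillera's \cite{Gui}:
\begin{equation}\label{eq:Gui}
\sum_{k=0}^\infty\frac{(x+\frac12)_k^3}{(x+1)_k^3}\,\frac{42(k+x)+5}{64^k}=32x\sum_{n=0}^\infty\frac{(x+\frac12)_n^2}{(2x+1)_n^2}.
\end{equation}

On the imaginary axis, $X$ increases from $0$ to $1$ as $t=\log q$ runs over $(-\infty,-\pi)$, and $X=\frac1{64}$ at $t=-\pi\sqrt7$.

\begin{lemma}\label{lm:dens}
Let $T=\frac1{64}\prod_{j=1}^3|1+x_j|^2$, with the $x_j$ independent and uniform on the unit circle. The distribution of $T$ is the image under $t\mapsto X$ of the measure
\[
\frac1{2\pi^3}(t^2-\pi^2)V\sqrt X\,dt\qquad\text{on }(-\infty,-\pi).
\]
\end{lemma}
\begin{proof}
Let $z=iy$ with $y\to\frac12^+$, so that $X\to1^-$. For fixed $x\ge0$ we have $(k+x)A(k+x)\sim\pi^{-3/2}k^{-1/2}$, whence
\[
\sF(x)\longrightarrow1+\pi B(i/2)\sum_{k\ge0}A(k+x).
\]
Since $\sF(0)=1$ identically, $B(i/2)=0$. So \eqref{eq:Fint} gives
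\[
\int_{-\infty}^{-\pi}(t^2-\pi^2)VX^x\,dt=\frac2{x^3A(x)}=2\pi^3A\big(x-\tfrac12\big).
\]
Taking $x=n+\frac12$, we see that the stated measure has moments $A(n)=\binom{2n}n^364^{-n}$. These are the moments of $T$, and a measure on $[0,1]$ is determined by its moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:7}(b)]
We have $17\sH_{2k}^{(3)}-2\sH_k^{(3)}=\frac18(17\sO_k^{(3)}+\sH_k^{(3)})$. By \eqref{eq:R42}, \eqref{eq:O7} and Table \ref{tab:1}, the left-hand side of \eqref{eq:WX} equals
\[
\frac2\pi\left[\frac{3969\sqrt7}4\ell_7+\frac{678}7\zeta(3)-64\pi G\right]-27S.
\]
Solving for $S$ gives \eqref{eq:S}.

Let $\mathrm m$ be the Mahler measure in \eqref{eq:m}, and for a polynomial $p$ put
\[
\langle p\rangle=\int_{-\infty}^{-\pi\sqrt7}p(t)\,V\sqrt X\,\log\frac1{64X}\,dt.
\]
By Jensen's formula, $\mathrm m$ is the mean of $\frac12\log^+(64T)$. The mean of $\log(64T)$ vanishes, so $\mathrm m$ is also the mean of $\frac12\log^+\frac1{64T}$. Lemma \ref{lm:dens} then gives
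\begin{equation}\label{eq:split}
4\pi^3\,\mathrm m=\langle t^2-\pi^2\rangle=\langle t^2-7\pi^2\rangle+6\pi^2\langle1\rangle.
\end{equation}
Since $V\,dt=F\,dX/X$, termwise integration yields
\[
\langle1\rangle=\sum_{k\ge0}\frac{A(k)\,64^{-k-1/2}}{(k+\frac12)^2}=\frac S2.
\]
For the other term, combine \eqref{eq:Fint} at $z=\frac{\sqrt7i}2$ with \eqref{eq:Gui}:
\[
\int_{-\infty}^{-\pi\sqrt7}(t^2-7\pi^2)V(64X)^x\,dt=\frac{4\pi}{x^2}\sum_{n=0}^\infty\frac{(x+\frac12)_n^2}{(2x+1)_n^2}.
\]
Both sides converge locally uniformly for $\RE x>0$. Differentiating at $x=\frac12$ and using Euler's sum $\sum_{n\ge1}\sH^{(1)}_n/n^2=2\zeta(3)$, we find
\[
-8\langle t^2-7\pi^2\rangle=16\pi\sum_{n=0}^\infty\frac{2\sH^{(1)}_n-4\sH^{(1)}_{n+1}}{(n+1)^2}=-96\pi\zeta(3).
\]
Now \eqref{eq:split} and \eqref{eq:S} give
\[
\mathrm m=\frac{3\zeta(3)}{\pi^2}+\frac{3S}{4\pi}=\frac{441\sqrt7}{8\pi^5}L(f_7,4)+\frac{12\zeta(3)}{7\pi^2}=0.60416\ldots.
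\]
The function $(\sqrt7/2\pi)^s\Gamma(s)L(f_7,s)$ is invariant under $s\mapsto3-s$, so $L'(f_7,-1)=-\frac{147\sqrt7}{16\pi^5}L(f_7,4)$. Together with $\zeta'(-2)=-\zeta(3)/(4\pi^2)$, this proves \eqref{eq:m}.
\end{proof}

\section{Discussions and outlook}\label{sec:5}
Three questions are not settled here.

In order $2$, we evaluate the difference $\sR-\sQ$, but not its two terms separately. By \eqref{eq:P} and \eqref{eq:E2}, separating them requires individual values of $P_3$, such as $P_3(\sqrt2i)$. We know no expression for these in $L$-values. The same difficulty affects $\sQ[\sH^{(3)}]$.

At level $1$, formula \eqref{eq:H3F} holds for every real $X$, but we have a closed form for $\sF_3$ only at the eleven rational points treated in \cite{CSZ}.

Finally, Theorem \ref{thm:all}(b) concerns functions of $z$. It does not exclude closed forms of order $4$ or more at isolated points, and Au \cite[\S1.3]{Au} has found one at $X=\frac1{64}$ that involves products of harmonic numbers. It would be interesting to know whether $L(f_7,s)$ with $s\ge5$ occurs among such sums.

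\end{document}
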